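\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{palatino,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\ebig}{\eta^{\omega}_{\mathrm{big}}}
\newcommand{\esmall}{\eta^{\omega}_{\mathrm{small}}}
\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[A short proof of absolute continuity]{A short proof of absolute continuity in families of non-homogeneous self-similar measures}
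\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an analytic one-parameter family of self-similar measures on the line, with fixed contraction ratios and similarity dimension larger than $1$. K\"aenm\"aki and Orponen showed, under a transversality condition and a non-collinearity condition, that the measures are absolutely continuous outside a set of parameters of Hausdorff dimension zero. We give a short and self-contained proof. It quotes no form of Hochman's theorem, no inverse theorem for entropy, and no result on exact dimensionality. The same proof allows the contraction ratios to vary with the parameter.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note gives an elementary proof of the theorem of K\"aenm\"aki and Orponen \cite{KO} on absolute continuity in families of self-similar measures. Their theorem builds on the papers of Shmerkin \cite{Sh}, Shmerkin and Solomyak \cite{SS}, and Saglietti, Shmerkin, and Solomyak \cite{SSS}.

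\subsection{The setting and the main result}

\begin{definition}[The families under study]\label{setting}
Let $\calA = \{1,\ldots,m\}$ with $m \geq 2$. For $u$ in an open interval $U \subset \R$, let $\Psi_u = (\psi_{u,j})_{j \in \calA}$, where
\[
\psi_{u,j}(x) = \lambda_j(u)x + t_j(u), \qquad \lambda_j(u) \in (0,1), \quad t_j(u) \in \R.
\]
For a word $w = j_1 \cdots j_n$ of length $|w| = n$, we write the composition $\psi_{u,j_1} \circ \cdots \circ \psi_{u,j_n}$ as $\psi_{u,w}(x) = \lambda_w(u)x + t_w(u)$. For $\mathbf{i} \in \calA^{\N}$, we put $t_{\mathbf{i}}(u) = \lim_{n} t_{\mathbf{i}|_n}(u)$. There are two hypotheses.
\begin{itemize}
\item[(A1)] The functions $\lambda_j$ and $t_j$ are real-analytic, and the family is transversal of some order $K$, in the sense of Definition \ref{transversality}.
\item[(A2)] For some $\mathbf{i},\mathbf{j},\mathbf{k} \in \calA^{\N}$, none of the functions $t_{\mathbf{i}}, t_{\mathbf{j}}, t_{\mathbf{k}} \colon U \to \R$ lies in the convex hull of the remaining two.
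\end{itemize}
\end{definition}

\begin{definition}[Transversality]\label{transversality}
The family is \emph{transversal of order $K$} if there is $c \in (0,1)$ such that, for infinitely many $n$,
\begin{equation}\label{transEq}
\max_{0 \leq k \leq K} |(t_v - t_w)^{(k)}(u)| \geq c^n \qquad \text{for all } u \in U \text{ and all distinct } v,w \in \calA^n.
\end{equation}
\end{definition}

Given a probability vector $\mathbf{p} \in (0,1)^m$, the \emph{self-similar measure} $\mu_{u,\mathbf{p}}$ is the law of $t_{\mathbf{i}}(u)$ when the letters of $\mathbf{i}$ are independent with law $\mathbf{p}$.

\begin{thm}\label{main}
Under \textup{(A1)} and \textup{(A2)}, there is a set $E \subset U$ with $\Hd E = 0$ such that $\mu_{u,\mathbf{p}} \ll \calL^1$ whenever $u \in U \setminus E$ and
\begin{equation*}\tag{A3}
\frac{\sum_j p_j \log p_j}{\sum_j p_j \log \lambda_j(u)} > 1.
\end{equation*}
\end{thm}

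The main theorem of \cite{KO} is the case where the $\lambda_j$ are constant and $\mathbf{p}$ is fixed. The version with varying $\lambda_j$ is recorded as open in the acknowledgement of \cite{KO}. It costs only a few extra lines here, so we include it.

\subsection{Relation to earlier work}

The outer frame of the proof is that of \cite{SSS,KO}. Following Galicer, Saglietti, Shmerkin, and Yavicoli \cite{GSSY}, we condition on contraction ratios to write the measure as an average of convolutions $\ebig \ast \esmall$. Following Shmerkin \cite{Sh}, we show that one factor has dimension one, and the other has power Fourier decay. The simplification lies in the treatment of the two factors.

For the dimension, \cite{KO} quotes \cite[Theorems 1.2 and 1.3]{SSS}. These are an exact dimensionality theorem and a random version of Hochman's theorem \cite{Ho}, and the latter rests on the inverse theorem for entropy. Section \ref{dimSection} proves what is needed from scratch, in about two pages. The strategy is to turn excess entropy into independent fluctuations at a common scale. It is the variance summation method of Kittle and Kogler \cite{KK1}, which has precursors in the work of Varj\'u \cite{Va} and Breuillard and Varj\'u \cite{BV}. Closely related schemes appear in the recent proofs of the exact overlaps conjecture \cite{OAI,KK2}. Our implementation uses Fano's inequality to find the fluctuations, and the Littlewood--Offord inequality to add them up. The passage from entropy to Frostman bounds is in the spirit of local entropy averages \cite{HS}. We note that \cite{KK2} also announces a self-contained proof of Hochman's theorem as supplementary material. We have not seen that document, and it may overlap with Lemmas \ref{pairLemma} and \ref{entropyLemma}.

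For the Fourier decay, we use the argument of Erd\H{o}s \cite{Er1} and Kahane \cite{Ka} with two sequences, as in \cite[Lemma 3.2]{SS} and \cite{KO}; see \cite{So} for another non-homogeneous variant. The difference is that we take one step per block of $N$ letters. A step then gains a factor exponential in $N$, while only polynomially many contraction ratios can occur in it. So a crude count handles all $\omega$ at once, and the exceptional set is not random. This removes the non-linear recursions, the control of long gaps, and the measurability and Fubini arguments of \cite{KO}.

Besides textbook probability and the basic properties of Shannon entropy, we use two classical facts.
\begin{itemize}
\item[(F1)] \emph{Erd\H{o}s's Littlewood--Offord inequality} \cite{Er2}. If $d_1,\ldots,d_k \in \R$ satisfy $|d_i| \geq r$, and $\epsilon_1,\ldots,\epsilon_k \in \{0,1\}$ are independent fair coins, then $\sum \epsilon_i d_i$ lies in a given half-open interval of length $r$ with probability at most $2^{-k}\binom{k}{\lfloor k/2 \rfloor} \leq k^{-1/2}$.
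\item[(F2)] \emph{The energy formula} \cite[Chapter 8 and Lemma 12.12]{Ma}. Let $0 < \gamma < \frac12$. If a compactly supported measure $\nu$ on $\R$ satisfies $\nu(B(x,r)) \lesssim r^{1-\gamma}$ for all $x$ and $r$, then its $(1-2\gamma)$-energy is finite, that is, $\int |\hat{\nu}(\xi)|^2 |\xi|^{-2\gamma} \, d\xi < \infty$.
\end{itemize}

\subsection{Projections of planar self-similar measures}

We recall the application that motivated \cite{KO}. Let $\mu$ be the self-similar measure of planar homotheties $x \mapsto \lambda_j x + t_j$, with weights satisfying (A3). Assume that the fixed points are not collinear, and that for some $c > 0$ and infinitely many $n$ we have $|t_v - t_w| \geq c^n$ for all distinct $v,w \in \calA^n$. Put $\pi_u(x) = x \cdot (\cos u, \sin u)$. The maps $x \mapsto \lambda_j x + \pi_u(t_j)$ satisfy (A1) with $K = 1$, since $|\pi_u(x)|^2 + |\partial_u \pi_u(x)|^2 = |x|^2$. They satisfy (A2) with three constant sequences, since $x \mapsto (u \mapsto \pi_u(x))$ is linear and injective. Hence $\pi_{u\sharp}\mu \ll \calL^1$ outside a zero-dimensional set of angles $u$.

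\section{A decomposition into random convolutions}\label{modelSection}

\subsection{Two reductions}

Call a finite system of similitudes \emph{separated} if there is $c \in (0,1)$ such that, for infinitely many $k$,
\begin{equation}\label{sep}
|t_v - t_w| \geq c^k \qquad \text{whenever } v \neq w, \quad |v| = |w| \leq k, \quad \lambda_v = \lambda_w.
\end{equation}
This property survives affine changes of coordinates. It also passes from $(\psi_j)_{j \in \calA}$ to $(\psi_w)_{w \in \calB}$ for any $\calB \subset \calA^N$, with $(c^{2N}, \lfloor k/N \rfloor)$ in place of $(c,k)$. Transversality is only used through the next proposition, whose short proof is in Appendix \ref{appendix}.

\begin{proposition}\label{sepProp}
Under \textup{(A1)}, the set $E_{\mathrm{sep}} = \{u \in U : \Psi_u \text{ is not separated}\}$ has Hausdorff dimension zero.
\end{proposition}

Next we exploit (A2), with a device from \cite[Section 4.1]{KO}. Among three collinear points of a real vector space, one is a convex combination of the others. So (A2) implies that $g_1 = t_{\mathbf{j}} - t_{\mathbf{i}}$ and $g_2 = t_{\mathbf{k}} - t_{\mathbf{i}}$ are linearly independent, which means that $\det (g_i(u_l))_{i,l=1,2} \neq 0$ for some $u_1,u_2 \in U$. The words
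\[
\mathbf{i}|_n\,\mathbf{j}|_n\,\mathbf{k}|_n, \qquad \mathbf{j}|_n\,\mathbf{k}|_n\,\mathbf{i}|_n, \qquad \mathbf{k}|_n\,\mathbf{i}|_n\,\mathbf{j}|_n
\]
have equal contraction ratios and equal probabilities. Their translations converge pointwise to $t_{\mathbf{i}}, t_{\mathbf{j}}, t_{\mathbf{k}}$, so the corresponding determinant is non-zero for some $n$.

We now take $\calA^{3n}$ as the new alphabet $\calA = \{1,\ldots,m\}$, with the product weights, and we name the three words $1,2,3$. This preserves the measures, (A3), analyticity, and separation for $u \notin E_{\mathrm{sep}}$. Thus we may assume from now on that
\begin{equation}\label{three}
\lambda_1 \equiv \lambda_2 \equiv \lambda_3 \quad \text{and} \quad p_1 = p_2 = p_3,
\end{equation}
and that $f_1 := t_2 - t_1$ and $f_2 := t_3 - t_1$ are linearly independent.

\subsection{Splitting off one letter from each block}

Fix $u$ and $\mathbf{p}$, and drop them from the notation. Fix also $N \geq 1$. A \emph{block} is a word $w \in \calA^N$, and it is \emph{marked} if it contains a letter from $\{1,2,3\}$. In that case write $w = w'jw''$, where $j$ is the first such letter, and set
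\[
\bar{w} := w'1w'' \quad \text{and} \quad \sigma(w) := \lambda_{w'}.
\]
By \eqref{three}, we have $t_w = t_{\bar{w}} + \sigma(w)(t_j - t_1)$. For unmarked $w$, set $\bar{w} := w$ and $\sigma(w) := 0$. The \emph{type} of a block is $\tau(w) := (\lambda_w, \sigma(w))$. Note that $\tau(\bar{w}) = \tau(w)$. A contraction ratio depends only on how many times each letter occurs, so there are at most $(N+1)^{2m}$ types.

Let $w_1,w_2,\ldots$ be independent blocks with the product law $\mathbf{p}^{\otimes N}$. Put
\[
a_k := \bar{w}_k, \qquad \omega_k := \tau(a_k), \qquad \omega := (\omega_1,\omega_2,\ldots), \qquad \Lambda_k := \lambda_{a_1} \cdots \lambda_{a_k}.
\]
Let $j_k \in \{1,2,3\}$ be the letter overwritten in $w_k$, or an auxiliary uniformly random letter if $w_k$ is unmarked. Since $p_1 = p_2 = p_3$, the $j_k$ are independent, uniform, and independent of the sequence $(a_k)$. The measure $\mu$ is the law of $\sum_k \Lambda_{k-1}t_{w_k} = Y + Z$, where
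\begin{equation}\label{YZ}
Y := \sum_{k \geq 1} \Lambda_{k-1}t_{a_k} \quad \text{and} \quad Z := \sum_{k \geq 1} \Lambda_{k-1}\sigma(a_k)(t_{j_k} - t_1).
\end{equation}

Write $\PP^{\omega}$ and $\EE^{\omega}$ for probability and expectation given $\omega$. Under $\PP^{\omega}$ all the $a_k$ and $j_k$ remain independent, with $a_k$ conditioned to have type $\omega_k$. The numbers $\Lambda_{k-1}$ and $\sigma(a_k)$ become constants, so $Y$ and $Z$ become independent. Denoting their laws under $\PP^{\omega}$ by $\ebig$ and $\esmall$, we obtain
\begin{equation}\label{disintegration}
\mu = \EE\big[\ebig \ast \esmall\big].
\end{equation}

Little entropy is lost in this construction:
\begin{align*}
h &:= H(a_1 \mid \omega_1) \geq N\sum_j p_j \log (1/p_j) - \log 3 - 2m\log(N+1), \\
\chi &:= \EE \log (1/\lambda_{a_1}) = N\sum_j p_j \log (1/\lambda_j).
\end{align*}
Hence, if (A3) holds, then all large $N$ satisfy
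\begin{equation}\label{largeN}
h > \chi \quad \text{and} \quad \PP(w_1 \text{ is unmarked}) = (1 - 3p_1)^N < 1/N.
\end{equation}

\section{Fourier decay estimates}\label{fourierSection}

Call a compact interval $I \subset U$ \emph{regular} if neither $f_1$ nor the derivative of $\zeta := f_2/f_1$ vanishes on $I$. Since $f_1$ and $f_2$ are analytic and linearly independent, countably many regular intervals cover all but countably many points of $U$. In this section we fix a regular interval $I$, and all constants may depend on $I$ and on the family. We let $\lambda_{\min}$ and $\lambda_{\max}$ be the extreme values of $\lambda_j(u)$ over $j \in \calA$ and $u \in I$.

\begin{proposition}\label{fourierProp}
There are sets $E_N \subset I$, independent of $\mathbf{p}$, with $\Hd E_N \to 0$ as $N \to \infty$, and with the following property. If $u \in I \setminus E_N$ and \eqref{largeN} holds, then there is $\gamma \in (0,\frac12)$ such that, almost surely,
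\[
|\widehat{\esmall}(\xi)| \lesssim_{\omega} |\xi|^{-\gamma}, \qquad \xi \neq 0.
\]
\end{proposition}

The proof rests on a deterministic counting lemma. Equip $\R^2$ with the maximum norm. We call $x_1,\ldots,x_M \in \R^2$ a \emph{chain for $u$} if
\begin{itemize}
\item $x_M = y(1,\zeta(u))$ for some $y \in [1,\lambda_{\min}^{-2N}]$, and
\item $x_k = x_{k+1}/\lambda_{v_k}(u)$ for $1 \leq k < M$, where the $v_k$ are words with $|v_k| < 2N$ and $\sum_k |v_k| \geq (M-2)N$.
\end{itemize}
A point of $\R^2$ is \emph{$\rho$-far} if its distance to $\Z^2$ is at least $\rho$.

\begin{lemma}\label{countingLemma}
For every $N$ there is $\rho > 0$ such that the following holds for all $M \geq 2$. Let $E_{N,M}$ be the set of those $u \in I$ which have a chain $x_1,\ldots,x_M$ where $x_k$ is $\rho$-far for at most $2M/N$ indices $k$. Then $E_{N,M}$ can be covered by $\lesssim_N (CN^m)^M$ intervals of length $\lesssim_N \lambda_{\max}^{NM}$. Here $C$ does not depend on $N$ or $M$.
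\end{lemma}

We first deduce the proposition.

\begin{proof}[Proof of Proposition \ref{fourierProp}]
Let $E_N := \limsup_{M \to \infty} E_{N,M}$. By the lemma,
\[
\Hd E_N \leq \frac{\log (CN^m)}{N\log(1/\lambda_{\max})} \to 0.
\]
Fix $u \in I \setminus E_N$. Put $r_k := \Lambda_{k-1}\sigma(a_k)$ if $a_k$ is marked, and $r_k := \Lambda_{k-1}$ otherwise. In both cases $r_k$ is the contraction ratio of a prefix of $a_1a_2\cdots \in \calA^{\N}$ whose length lies in $[(k-1)N,kN)$. For large $|\xi|$, let $M$ be the last index with $r_M|\xi f_1(u)| \geq 1$. Then $M \gtrsim_N \log|\xi|$, and the points
\[
x_k := r_k|\xi f_1(u)|\,(1,\zeta(u)) = \pm r_k\xi\,(f_1(u),f_2(u)), \qquad 1 \leq k \leq M,
\]
form a chain for $u$. By \eqref{YZ},
\[
|\widehat{\esmall}(\xi)| \leq \prod_{\substack{k \leq M \\ a_k \text{ marked}}} \Phi(x_k), \qquad \text{where } \Phi(y,z) := \tfrac13\big|1 + e^{2\pi i y} + e^{2\pi i z}\big|.
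\]
The function $\Phi \leq 1$ is continuous and $\Z^2$-periodic, and it equals $1$ only on $\Z^2$. So $\Phi \leq \alpha$ at $\rho$-far points, for some $\alpha = \alpha(\rho) < 1$.

For large $M$ we have $u \notin E_{N,M}$, so $x_k$ is $\rho$-far for more than $2M/N$ indices. By \eqref{largeN} and the law of large numbers, almost surely at most $M/N$ of the blocks $a_1,\ldots,a_M$ are unmarked once $M$ is large. Hence $|\widehat{\esmall}(\xi)| \leq \alpha^{M/N}$ for large $|\xi|$, which is the claimed power decay.
\end{proof}

\begin{proof}[Proof of Lemma \ref{countingLemma}]
On the convex cone $\Gamma := \{y(1,\zeta(u)) : y > 0, \, u \in I\}$, define maps $F_j \colon \Gamma \to \Gamma$ by
\[
F_j(x) := x/\lambda_j(u), \qquad x = y(1,\zeta(u)).
\]
For constant ratios, these are just dilations. In general, since $\zeta$ is a diffeomorphism on $I$, they are well defined, smooth, and homogeneous of degree one. Their derivatives are therefore bounded, and they are $L$-Lipschitz for some $L \geq 2$. They also commute. So there are at most $(2N)^m$ compositions of fewer than $2N$ of them, and each is $L^{2N}$-Lipschitz. In a chain, $x_k$ is the image of $x_{k+1}$ under such a composition. Set $\rho := L^{-2N}$.

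Consider all chains that witness $u \in E_{N,M}$ for some $u$, and let $P_k \in \Z^2$ be a point nearest to $x_k$. We count the possible sequences $P_M,\ldots,P_1$. First fix $P_M$, the set of indices of the $\rho$-far points, and the composition used at each step. This can be done in $\lesssim_N 2^M(2N)^{mM}$ ways.

Suppose that $P_{k+1}$ is known. If $x_{k+1}$ is not $\rho$-far, it lies in a known subset of $\Gamma$ of diameter at most $2\rho$. Then $x_k$ lies in a known set of diameter at most $2$, which leaves at most $16$ choices for $P_k$. If $x_{k+1}$ is $\rho$-far, the two diameters are at most $1$ and $L^{2N}$, which leaves at most $16L^{4N}$ choices. Altogether, the number of possible points $P_1$ is
\[
\lesssim_N 2^M(2N)^{mM} \cdot 16^M \cdot (L^{4N})^{2M/N} = (2^{m+5}L^8N^m)^M.
\]

Finally, suppose that two chains, with first points $y(1,\zeta(u))$ and $y'(1,\zeta(u'))$, share $P_1$. These points are within distance $1$ of each other, so $y|\zeta(u) - \zeta(u')| \leq 1 + \max_I|\zeta|$. Since $y \geq \lambda_{\max}^{-(M-2)N}$, we get $|u - u'| \lesssim_N \lambda_{\max}^{NM}$.
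\end{proof}

\section{Proof of the main theorem}

\subsection{Full dimension for $\ebig$}\label{dimSection}

In this subsection $u$, $\mathbf{p}$ and $N$ are fixed. We prove the following.

\begin{proposition}\label{dimProp}
Assume that $\Psi_u$ is separated and $h > \chi$, and let $\gamma \in (0,1)$. Then, almost surely, $\ebig$ is the limit of an increasing sequence of measures $\nu_C$, $C \in \N$, with $\nu_C(B(x,r)) \lesssim_C r^{1-\gamma}$ for all $x \in \R$ and $r > 0$.
\end{proposition}

We now regard the elements of $\calB := \{\bar{w} : w \in \calA^N\}$ as letters. The type $\tau(w)$ of a word over $\calB$ is the sequence of the types of its letters, and it determines $|w|$ and $\lambda_w$. After an affine change of coordinates, the fixed points of all $\psi_a$, $a \in \calB$, lie in $[0,1)$. Then so do all the $t_w$, and so does $Y = \lim_k t_{a_1\cdots a_k}$.

The system $(\psi_a)_{a \in \calB}$ satisfies \eqref{sep} with some constant $c$. Put $\lambda_* := \max_{a \in \calB}\lambda_a$. Choose $D \in \N$, then $\delta,\kappa > 0$, and then an integer $b \geq 2$, such that
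\[
\lambda_*^D \leq c^2, \qquad \frac{h}{\chi} = 1 + 3\delta, \qquad \kappa = \frac{\delta}{2D}, \qquad \frac1b \leq \min_{a \in \calB}\lambda_a, \qquad \log_b 4 \leq \kappa.
\]
Below, logarithms and entropies are in base $b$, and $[x]_{\ell} := \lfloor b^{\ell}x \rfloor$. For $n \geq 1$, let $W_n$ be the shortest prefix of $a_1a_2\cdots$ with contraction ratio at most $b^{-n}$. Thus
\[
b^{-n-1} < \lambda_{W_n} \leq b^{-n}.
\]
The type $\tau(W_n)$ is determined by $\omega$, and the law of $W_n$ under $\PP^{\omega}$ depends only on $\tau(W_n)$.

The first lemma shows that $W_n$ can be resampled so that its translation moves by a prescribed amount, much smaller than $\lambda_{W_n}$. This is the only place where the hypotheses of the proposition enter.

\begin{lemma}\label{pairLemma}
There are pairs of positive integers $(n,\ell)$, with $\ell - n$ arbitrarily large, for which two copies $V,V'$ of $W_n$ can be coupled so that
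\[
\tau(V) = \tau(V'), \qquad |t_V - t_{V'}| \leq b^{-\ell}, \qquad \PP\big(|t_V - t_{V'}| \geq b^{-\ell-1}\big) \geq \kappa.
\]
\end{lemma}

\begin{proof}
Take a large $k$ for which \eqref{sep} holds, define $n$ by $b^{-n-1} < \lambda_*^k \leq b^{-n}$, and write $W = W_n$. Then $|W| \leq k$ and $c^k \geq \lambda_*^{Dk/2} \geq b^{-Dn}$. So, by \eqref{sep}, the word $W$ is determined by $\omega$ and $[t_W]_{Dn}$.

The length $|W|$ is a bounded stopping time for $(\omega_i)$, and the letters are independent given $\omega$. Wald's identity therefore gives $H(W \mid \omega) = h\,\EE|W|$ and $\chi\,\EE|W| = \EE\log(1/\lambda_W) \geq n$. By the chain rule,
\[
(1 + 3\delta)n \leq H(W \mid \omega) = \sum_{\ell = 0}^{Dn-1} h_{\ell}, \qquad \text{where } h_{\ell} := H\big([t_W]_{\ell+1} \mid [t_W]_{\ell}, \tau(W)\big) \leq 1.
\]
For large $n$, the terms with $\ell < (1+\delta)n$ contribute at most $(1+2\delta)n$. Hence $h_{\ell} \geq \delta/D = 2\kappa$ for some $\ell \geq (1+\delta)n$.

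Sample the pair $([t_W]_{\ell},\tau(W))$, and then draw $V$ and $V'$ independently from the conditional law of $W$ given this pair. The first two claims are then clear. Let $d := [t_V]_{\ell+1} - [t_{V'}]_{\ell+1}$. Given $V'$, the variable $d$ takes at most $b$ values, and $H(d \mid V') = h_{\ell}$ by conditional independence. As in Fano's inequality, first reveal which of the four cases $d = -1$, $d = 0$, $d = 1$, $|d| \geq 2$ occurs. This gives
\[
2\kappa \leq H(d \mid V') \leq \log 4 + \PP(|d| \geq 2) \leq \kappa + \PP(|d| \geq 2).
\]
Finally, $|d| \geq 2$ implies $|t_V - t_{V'}| \geq b^{-\ell-1}$.
\end{proof}

Next, we place many such pairs in disjoint parts of the sequence $a_1a_2\cdots$, in such a way that they all move $Y$ at the same scale.

\begin{lemma}\label{entropyLemma}
We have $H([Y]_T \mid \omega)/T \to 1$ as $T \to \infty$.
\end{lemma}

\begin{proof}
The $O(\cdot)$ constants below depend only on $b$ and $\kappa$. Fix $S \in \N$, and put $R := b^{2S}$. Using Lemma \ref{pairLemma}, choose $(n_i,\ell_i)$ for $i = R, R-1,\ldots,1$ in turn, so that
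\[
\ell_i - n_i - 2 \geq \ell_{i+1}, \qquad 1 \leq i < R.
\]
Take the corresponding couplings $(V_i,V_i')$, fair coins $\epsilon_i \in \{0,1\}$, and a supply of fresh letters distributed like $a_1$, all independent. Let $\calF$ be the $\sigma$-algebra generated by everything except the coins.

Fix an integer $T > \max\{\ell_1,S\}$. Starting from the empty word, do the following for $i = 1,\ldots,R$.
\begin{itemize}
\item Append fresh letters until the contraction ratio of the whole word is at most $b^{\ell_i - T}$. Call this ratio $r_i$.
\item Append $V_i$ if $\epsilon_i = 0$, and $V_i'$ if $\epsilon_i = 1$.
\end{itemize}
Then append fresh letters forever. If round $i$ starts with a ratio larger than $b^{\ell_i - T}$, as round $1$ does, then
\begin{equation}\label{ri}
b^{\ell_i - T - 1} < r_i \leq b^{\ell_i - T},
\end{equation}
and the next round starts with a ratio larger than $b^{\ell_i - n_i - 2 - T} \geq b^{\ell_{i+1} - T}$. So \eqref{ri} holds for all $i$.

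Given the earlier pieces, each appended piece has the law of $a_1a_2\cdots$ cut at a stopping time. By the strong Markov property, the resulting sequence has the law of $a_1a_2\cdots$, and we may use it to define $Y$ and $\omega$. The coins do not affect types. Hence $\omega$ and the $r_i$ are $\calF$-measurable, and
\[
Y = Y_0 + \sum_{i = 1}^{R}\epsilon_i d_i, \qquad d_i := r_i(t_{V_i'} - t_{V_i}),
\]
where $Y_0$ and the $d_i$ are $\calF$-measurable.

By \eqref{ri}, we have $|d_i| \geq b^{-T-2}$ whenever $|t_{V_i} - t_{V_i'}| \geq b^{-\ell_i-1}$. These $R$ events are independent, and each has probability at least $\kappa$. By Chebyshev's inequality, at least $\kappa R/2$ of them occur with probability $1 - O(1/R)$. In that case (F1) shows that, given $\calF$, every value of $[Y]_T$ has probability at most $b^2(\kappa R/2)^{-1/2} = O(b^{-S})$. Since $S \leq R$, it follows that
\[
H([Y]_T \mid \calF) \geq S - O(1).
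\]
On the other hand, $|d_i| \leq b^{-T}$ always. So $b^{T-S}Y$ has variance at most $Rb^{-2S} = 1$ given $\calF$. An integer-valued variable of bounded variance has bounded entropy, by Gibbs' inequality with the weights $\frac13 2^{-|z - z_0|}$, $z \in \Z$, where $z_0$ is an integer nearest to the mean. Therefore
\[
H([Y]_{T-S} \mid \calF) = O(1).
\]
Since $[Y]_T$ determines $[Y]_{T-S}$, and conditioning does not increase entropy,
\begin{align*}
H([Y]_T \mid \omega) - H([Y]_{T-S} \mid \omega) &= H\big([Y]_T \mid [Y]_{T-S}, \omega\big) \\
&\geq H\big([Y]_T \mid [Y]_{T-S}, \calF\big) \geq S - O(1).
\end{align*}
This holds for all large $T$, so telescoping gives $\liminf_{T} H([Y]_T \mid \omega)/T \geq 1 - O(1/S)$. Let $S \to \infty$, and note that $H([Y]_T \mid \omega) \leq T$.
\end{proof}

The law of large numbers now converts entropy at one scale into Frostman bounds at all scales.

\begin{proof}[Proof of Proposition \ref{dimProp}]
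For each possible value $w$ of $W = W_n$, put
\[
q(w) := 4\,\PP\big([t_W]_n = [t_w]_n \mid \tau(W) = \tau(w)\big).
\]
Since $[Y]_n - [t_W]_n \in \{0,1\}$, Lemma \ref{entropyLemma} allows us to fix $n$ so large that
\begin{equation}\label{logq}
\EE\log q(W) = \log 4 - H([t_W]_n \mid \omega) < -(1-\gamma)(n+1).
\end{equation}
Let $J := [-1,2]$. For a given $x \in \R$, the condition $x \in \psi_W(J)$ leaves at most four possible values for $[t_W]_n$. Each of them contributes at most $\frac14$ to the next expectation, so
\begin{equation}\label{oneStep}
\EE\big[\mathbf{1}_{\{x \in \psi_W(J)\}}/q(W) \mid \tau(W)\big] \leq 1, \qquad x \in \R.
\end{equation}

Cut $a_1a_2\cdots$ into consecutive independent copies $W^1,W^2,\ldots$ of $W$, and put
\[
J_k := \psi_{W^1\cdots W^k}(J), \qquad Q_k := q(W^1)\cdots q(W^k), \qquad s_k := b^{-(n+1)k},
\]
with $J_0 = J$ and $Q_0 = 1$. The intervals $J_k$ decrease. Also $B(Y,s_k) \subset J_k$, because $Y \in \psi_{W^1\cdots W^k}([0,1])$ and $\lambda_{W^1\cdots W^k} \geq s_k$. Under $\PP^{\omega}$ the cuts are deterministic and the $W^k$ are independent, each with the law of $W$ given its type. Applying \eqref{oneStep} at the point $\psi_{W^1\cdots W^{k-1}}^{-1}(x)$, and iterating, we get
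\[
\EE^{\omega}\big[\mathbf{1}_{\{x \in J_k\}}/Q_k\big] \leq \EE^{\omega}\big[\mathbf{1}_{\{x \in J_{k-1}\}}/Q_{k-1}\big] \leq \cdots \leq 1, \qquad x \in \R.
\]

Let $G_C$ be the event that $Q_k \leq Cs_k^{1-\gamma}$ for all $k \geq 0$. By \eqref{logq} and the strong law of large numbers, $\PP(\bigcup_C G_C) = 1$. So, for almost every $\omega$, the measures $\nu_C := \PP^{\omega}(G_C \cap \{Y \in \cdot\,\})$ increase to $\ebig$. Moreover, for all $x \in \R$ and $k \geq 0$,
\[
\nu_C(B(x,s_k)) \leq \PP^{\omega}(G_C \cap \{x \in J_k\}) \leq Cs_k^{1-\gamma}\,\EE^{\omega}\big[\mathbf{1}_{\{x \in J_k\}}/Q_k\big] \leq Cs_k^{1-\gamma}.
\]
As $(s_k)$ is a geometric sequence, the bound extends to all radii with a larger constant.
\end{proof}

\subsection{Combining the two factors}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to find the exceptional set inside one regular interval $I$. By Propositions \ref{sepProp} and \ref{fourierProp}, the set
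\[
E := E_{\mathrm{sep}} \cup \bigcup_{N_0 \geq 1}\bigcap_{N \geq N_0} E_N
\]
has Hausdorff dimension zero. Let $u \in I \setminus E$, and let $\mathbf{p}$ satisfy (A3). Since $u \notin E_N$ for arbitrarily large $N$, we can choose such an $N$ for which \eqref{largeN} holds. Take $\gamma$ from Proposition \ref{fourierProp}, and apply Proposition \ref{dimProp} with this $\gamma$. By (F2), almost surely and for every $C$,
\[
\int |\widehat{\nu_C}(\xi)|^2\,|\widehat{\esmall}(\xi)|^2 \, d\xi \lesssim_{\omega} \int |\widehat{\nu_C}(\xi)|^2|\xi|^{-2\gamma} \, d\xi < \infty.
\]
So $\nu_C \ast \esmall$ has a density in $L^2$. Letting $C \to \infty$, monotone convergence shows that $\ebig \ast \esmall \ll \calL^1$ almost surely. By \eqref{disintegration}, $\mu_{u,\mathbf{p}} \ll \calL^1$.
\end{proof}

\appendix

\section{From transversality to separation}\label{appendix}

The covering argument below is that of \cite[Theorem 5.9]{Ho} and \cite[Appendix A]{KO}. We make it self-contained by using the standard divided difference bound for sublevel sets.

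\begin{proof}[Proof of Proposition \ref{sepProp}]
It suffices to work in a compact interval $I \subset U$, where $\lambda_j \leq \lambda_{\max} < 1$. The $i$th term of $t_{j_1\cdots j_n} = \sum_i \lambda_{j_1}\cdots\lambda_{j_{i-1}}t_{j_i}$ has $C^{K+1}(I)$-norm $O(i^{K+1}\lambda_{\max}^i)$. So the functions $t_w$ are uniformly bounded in $C^{K+1}(I)$.

Fix $\beta \in (0,1)$. Let $n$ satisfy \eqref{transEq}, and let $\Delta = t_v - t_w$ with distinct $v,w \in \calA^n$. By the uniform bound, we can split $I$ into $O(c^{-n})$ intervals, on each of which $|\Delta^{(k)}| \geq c^n/2$ throughout, for some $k \leq K$. Suppose that $u_0,\ldots,u_k$ lie in such an interval, at mutual distances at least $\beta^n$. The mean value theorem for divided differences gives
\[
\frac{c^n}{2\,k!} \leq \bigg|\sum_{i = 0}^{k}\frac{\Delta(u_i)}{\prod_{l \neq i}(u_i - u_l)}\bigg| \leq (k+1)\beta^{-kn}\max_i|\Delta(u_i)|.
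\]
So the part of this interval where $|\Delta| < \epsilon_n := (c\beta^K)^n/(2(K+1)!)$ contains no such $k+1$ points, and it is covered by $K$ intervals of length $2\beta^n$. Summing over the intervals and over the pairs $v,w$, we find that
\[
B_n := \big\{u \in I : |t_v(u) - t_w(u)| < \epsilon_n \text{ for some distinct } v,w \in \calA^n\big\}
\]
is covered by $O((m^2/c)^n)$ intervals of length $2\beta^n$.

If $\lambda_v(u) = \lambda_w(u)$, then appending a common suffix to $v$ and $w$ does not change $t_v(u) - t_w(u)$. Hence $\Psi_u$ is separated as soon as $u \notin B_n$ for infinitely many $n$. Each point of $E_{\mathrm{sep}} \cap I$ therefore lies in $B_n$ for all large $n$ satisfying \eqref{transEq}, and
\[
\Hd (E_{\mathrm{sep}} \cap I) \leq \frac{\log(m^2/c)}{\log(1/\beta)}.
\]
Letting $\beta \to 0$ finishes the proof.
\end{proof}

\end{document}
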